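\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}

\title[Colour Isomorphic Pairs and Linearly Many Colours]{On Avoiding Colour Isomorphic Pairs with a Linear Number of Colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Continuing the work of Conlon and Tyomkyn \cite{CT} and of Liu and Yang \cite{LY}, we prove the conjectured bound $f_2(n,H)=O(n)$ for every complete bipartite graph properly containing $C_4$, and for every quadrangulation of the sphere which is not a subgraph of a grid $\Z^d$. For $C_4$ itself, we prove the linear bound in the host $K_{n,n}$ when isomorphisms preserve the two sides, and in the host $K_{m,n}$, $m\le\sqrt n$, for arbitrary isomorphisms. All colourings are explicit. The order of $f_2(n,C_4)$ remains open.
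\end{abstract}

\maketitle

\section{Introduction}

Conlon and Tyomkyn \cite{CT} asked how many colours a proper edge colouring of $K_n$ needs if no coloured pattern of a given shape may be repeated. Two copies of a graph $H$ in an edge coloured graph are \emph{colour isomorphic} if some isomorphism between them keeps the colour of every edge.

\begin{definition}[\cite{CT}]
For a graph $H$ and $k\ge2$, let $f_k(n,H)$ be the least number of colours in a proper edge colouring of $K_n$ without $k$ vertex disjoint colour isomorphic copies of $H$. We call two such copies a \emph{repeated pair}.
\end{definition}

Properness gives $f_2(n,H)\ge n-1$, and a basic problem is to decide when this is the right order. For a graph $H$ with $v$ vertices and $e$ edges, the local lemma gives
\begin{equation}\label{LLL}
f_2(n,H)=O\big(n+n^{\frac{2v-2}{e}}\big),
\end{equation}
so $e\ge 2v-2$ suffices \cite{CT}. Liu and Yang \cite[Conjecture B]{LY} conjectured that for bipartite $H$ containing a cycle, $2v-2$ can be replaced by $2v-4$ in (\ref{LLL}). In particular, they predict that
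\begin{equation}\label{conj}
f_2(n,H)=O(n)\quad\text{whenever } e\ge 2v-4.
\end{equation}
The graphs $K_{2,t}$ satisfy $e=2v-4$, and so do all quadrangulations of the sphere, that is, simple plane graphs in which every face is bounded by a $4$-cycle. The smallest case, $H=C_4$, is a question of Conlon and Tyomkyn. Ge, Jing, Xu and Zhang \cite{GJXZ} proved that $f_3(n,C_4)=\Theta(n)$. Liu and Yang used random polynomials to prove (\ref{conj}) for $K_{2,t}$ with $t$ sufficiently large.

Our first result is a criterion for a linear bound which does not refer to density. Let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis of $\Z^d$. We regard $\Z^d$ as a graph, the \emph{grid}, in which two points are adjacent if they differ by some $\pm\mathbf e_i$.

\begin{definition}\label{parallel}
A \emph{parallel labelling} of $H$ assigns to every ordered pair $(u,v)$ of adjacent vertices a vector $\lambda(u,v)\in\{\pm\mathbf e_1,\dots,\pm\mathbf e_d\}$, for some $d$, so that
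\begin{enumerate}[(a)]
\item $\lambda(v,u)=-\lambda(u,v)$;
\item $\lambda(u_1,u_2)=\lambda(u_4,u_3)$ for every $4$-cycle $u_1u_2u_3u_4$;
\item the labels along a walk with distinct endpoints never sum to zero.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
If $H$ has no parallel labelling, then
\begin{equation}
f_2(n,H)\le(3+o(1))n.
\end{equation}
\end{theorem}

The colouring we use is the one found in \cite{GJXZ} for $f_3(n,C_4)$. The new ingredient is a symmetry which appears only when one passes to pairs of vertices: the auxiliary graph that records repeated pairs lies in an abelian Cayley graph all of whose $4$-cycles are parallelograms.

\begin{coro}\label{examples}
We have $f_2(n,H)=\Theta(n)$ if $H$ contains one of the following graphs.
\begin{enumerate}[(i)]
\item $K_{2,3}$.
\item A quadrangulation of the sphere which is not a subgraph of any grid.
\item A M\"obius ladder, that is, a cycle $C_{2k}$, $k\ge3$, with all $k$ long diagonals.
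\end{enumerate}
\end{coro}

Thus (\ref{conj}) holds for every $K_{s,t}$ with $s,t\ge2$, with the possible exception of $C_4$. For comparison, (\ref{LLL}) gives $O(n^{4/3})$ for $K_{2,3}$ and $O(n^{10/9})$ for $K_{3,3}$. For odd $k$ the M\"obius ladders are cubic bipartite graphs, and for large $k$ they lie far below the range of (\ref{conj}).

The $4$-cycle has a parallel labelling, so it needs a different construction. In a complete bipartite host, an isomorphism between two $4$-cycles either preserves the two sides of the host or exchanges them. Isomorphisms of the first kind can be excluded with linearly many colours.

\begin{theorem}\label{sides}
There is a proper edge colouring of $K_{n,n}$ with at most $4n$ colours in which no two distinct $4$-cycles are colour isomorphic by a side preserving isomorphism.
\end{theorem}

In the language of Latin squares, such a pair of $4$-cycles is a cuboctahedron, the configuration which Gowers and Long \cite{GL} use to measure associativity (see also \cite{KSSS}). So Theorem~\ref{sides} gives partial Latin squares of positive density without nondegenerate cuboctahedra. The remaining isomorphisms satisfy a Sidon type equation, which leads to our last result.

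\begin{theorem}\label{unbalanced}
For all $m\le n$ there is a proper edge colouring of $K_{m,n}$ with $O(n+m\sqrt n)$ colours and no repeated pair of $4$-cycles. In particular, for $m\le\sqrt n$ the least number of colours in such a colouring is $\Theta(n)$.
\end{theorem}

These results fall short of the question of Conlon and Tyomkyn: we do not improve the bound $f_2(n,C_4)=O(n^{3/2})$ given by (\ref{LLL}).

Section~\ref{prelim} introduces the auxiliary graph and two known lemmas. Theorem~\ref{main} and Corollary~\ref{examples} are proved in Section~\ref{complete}, and Theorems~\ref{sides} and~\ref{unbalanced} in Section~\ref{bipartite}. Section~\ref{final} shows the limit of the first construction and states two problems.

\section{Preliminaries}\label{prelim}

Versions of the following graph are used for lower bounds in \cite{CT,Janzer,LY}. We use it for an upper bound.

\begin{definition}
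Let $\chi$ be an edge colouring of the complete graph on a set $V$. The \emph{auxiliary graph} $\mathcal F$ has as its vertices the ordered pairs $(x,x')$ of distinct elements of $V$. Two pairs $(x,x')$ and $(y,y')$ are adjacent if $x,x',y,y'$ are distinct and $\chi(xy)=\chi(x'y')$.
\end{definition}

A repeated pair of copies of $H$ is given by two embeddings $\phi,\phi':V(H)\to V$ with disjoint images which induce the same colouring of $H$. Then $u\mapsto(\phi(u),\phi'(u))$ embeds $H$ in $\mathcal F$. Hence, to exclude repeated pairs, it suffices to show that $\mathcal F$ is $H$-free.

The first lemma describes the colouring of Ge, Jing, Xu and Zhang.

\begin{lemma}[\cite{GJXZ}]\label{proper}
Let $p>3$ be prime and let $V=\{1,\dots,\lfloor (p-1)/3\rfloor\}\subset\F_p$. Then
\begin{equation}\label{quadratic}
\chi(xy)=x^2+xy+y^2
\end{equation}
is a proper edge colouring of the complete graph on $V$ with at most $p$ colours.
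\end{lemma}

\begin{proof}
We have $\chi(xy)-\chi(xz)=(y-z)(x+y+z)$, and a sum of three elements of $V$ is nonzero in $\F_p$.
\end{proof}

The second lemma is Bose's construction of Sidon sets.

\begin{lemma}[\cite{Bose}]\label{bose}
Let $r$ be a prime power and $\theta\in\F_{r^2}\setminus\F_r$. If $y_1,y_2,y_1',y_2'\in\theta+\F_r$ and $y_1y_2=y_1'y_2'$, then $\{y_1,y_2\}=\{y_1',y_2'\}$.
\end{lemma}

\begin{proof}
For $a,b\in\F_r$ we have $(\theta+a)(\theta+b)=\theta^2+(a+b)\theta+ab$. Since $1$ and $\theta$ are linearly independent over $\F_r$, this product determines $a+b$ and $ab$, and hence $\{a,b\}$.
\end{proof}

\section{Upper Bounds for Complete Graphs}\label{complete}

Throughout this section, $\mathcal F$ is the auxiliary graph of the colouring (\ref{quadratic}), and $\Gamma$ is the abelian group $\F_p^*\times\F_p^*$. Define
\begin{equation}
\Pi:V(\mathcal F)\to\Gamma,\qquad \Pi(x,x')=(x+x',\,x-x').
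\end{equation}
Both coordinates are nonzero, because $x\neq x'$ and no two elements of $V$ sum to zero. The map $\Pi$ is injective, because $p$ is odd. Put
\begin{equation}\label{S}
S=\{(\mu,\nu)\in\Gamma:\ 2+\mu+\nu+2\mu\nu=0,\ \mu\neq\pm1\}.
\end{equation}
Dividing the equation by $\mu\nu$ shows that $S=S^{-1}$. No element of $S$ is its own inverse, as $\mu\ne\pm1$. If $(\mu,\nu)\in S$ and $1+2\mu=0$, then also $2+\mu=0$, which is impossible for $p>3$. So every element of $S$ is determined by its first coordinate:
\begin{equation}\label{nu}
\nu=-\frac{2+\mu}{1+2\mu}.
\end{equation}

\begin{lemma}\label{cayley}
If $u$ and $v$ are adjacent in $\mathcal F$, then $\Pi(u)^{-1}\Pi(v)\in S$.
\end{lemma}

\begin{proof}
Write $u=(x,x')$, $v=(y,y')$, $\Pi(u)=(a,b)$ and $\Pi(v)=(\mu a,\nu b)$. Then
\[
x^2-x'^2=ab,\qquad y^2-y'^2=\mu\nu\, ab,\qquad 2(xy-x'y')=(\mu+\nu)ab.
\]
Consequently
\begin{equation}\label{identity}
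2\big(\chi(xy)-\chi(x'y')\big)=ab\,(2+\mu+\nu+2\mu\nu).
\end{equation}
The left side vanishes and $ab\neq0$, so $(\mu,\nu)$ satisfies the equation in (\ref{S}). If $\mu=1$, this equation gives $\nu=-1$, so $y=x'$, contrary to the definition of $\mathcal F$. If $\mu=-1$, it gives $\nu=1$, so $y+x'=0$, which cannot happen in $V$.
\end{proof}

The key point is that $S$ satisfies no relations of length four apart from those which hold in every abelian group.

\begin{lemma}\label{relations}
Let $g_1,g_2,g_3,g_4\in S$ and $g_1g_2g_3g_4=1$. Then $g_1^{-1}\in\{g_2,g_3,g_4\}$.
\end{lemma}

\begin{proof}
Write $g_i=(\mu_i,\nu_i)$, and let $\sigma_1,\dots,\sigma_4$ be the elementary symmetric functions of $\mu_1,\dots,\mu_4$. The first coordinate of the relation says that $\sigma_4=1$. By (\ref{nu}), the second says that $\prod(2+\mu_i)=\prod(1+2\mu_i)$, that is,
\[
16+8\sigma_1+4\sigma_2+2\sigma_3+\sigma_4=1+2\sigma_1+4\sigma_2+8\sigma_3+16\sigma_4.
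\]
Hence $6\sigma_1=6\sigma_3$, and so $\sigma_1=\sigma_3$. Therefore the polynomial
\[
\prod_{i=1}^4(X-\mu_i)=X^4-\sigma_1X^3+\sigma_2X^2-\sigma_1X+1
\]
is palindromic, and $\mu_1^{-1}$ is one of its roots. As $\mu_1\neq\pm1$, we have $\mu_1^{-1}=\mu_j$ for some $j\neq1$. The elements $g_1^{-1}$ and $g_j$ of $S$ have the same first coordinate, so they are equal.
\end{proof}

\begin{prop}\label{labelling}
The graph $\mathcal F$ has a parallel labelling.
\end{prop}

\begin{proof}
Split $S$ into inverse pairs $\{s_1,s_1^{-1}\},\dots,\{s_d,s_d^{-1}\}$. For adjacent $u,v$, Lemma~\ref{cayley} gives a unique $i$ and a unique $\epsilon\in\{1,-1\}$ with $\Pi(u)^{-1}\Pi(v)=s_i^{\epsilon}$. Set $\lambda(u,v)=\epsilon\mathbf e_i$. Property (a) of Definition~\ref{parallel} is clear.

For (b), let $u_1u_2u_3u_4$ be a $4$-cycle, and put $g_i=\Pi(u_i)^{-1}\Pi(u_{i+1})$, with indices modulo $4$. Then $g_1g_2g_3g_4=1$. Since $\Pi$ is injective, $u_1\neq u_3$ gives $g_1g_2\neq1$, and $u_4\neq u_2$ gives $g_4g_1\neq1$. By Lemma~\ref{relations} we have $g_3=g_1^{-1}$, which means that $\lambda(u_1,u_2)=\lambda(u_4,u_3)$.

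For (c), let $\psi:\Z^d\to\Gamma$ be the homomorphism with $\psi(\mathbf e_i)=s_i$. It maps the sum of the labels along a walk from $u$ to $v$ to $\Pi(u)^{-1}\Pi(v)$. This is not the identity when $u\ne v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By the prime number theorem there is a prime $p=(3+o(1))n$ with $p>3n$. The colouring of Lemma~\ref{proper} is proper, has at least $n$ vertices, and uses at most $p$ colours. A parallel labelling restricts to every subgraph, so by Proposition~\ref{labelling} the graph $\mathcal F$ is $H$-free. Hence there is no repeated pair of copies of $H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{examples}]
It suffices to show that none of the listed graphs has a parallel labelling. Suppose that $\lambda$ is one.

(i) Let the parts of $K_{2,3}$ be $\{u,v\}$ and $\{w_1,w_2,w_3\}$. By (b),
\[
\lambda(u,w_1)=\lambda(w_3,v)=\lambda(u,w_2).
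\]
So the labels along the walk $w_1uw_2$ sum to zero, contradicting (c).

(ii) By (a) and (b), the labels sum to zero around every face. Adding over the faces inside a cycle shows that they sum to zero around every cycle. Hence there is a map $F$ from the vertices to $\Z^d$ with $F(v)-F(u)=\lambda(u,v)$ for all adjacent $u,v$. The graph is connected, so (c) implies that $F$ is injective. Thus $F$ embeds the quadrangulation in a grid, a contradiction.

(iii) Let $v_i$, $i\in\Z/2k\Z$, be the vertices in cyclic order. Applying (b) to the $4$-cycle $v_iv_{i+k}v_{i+k+1}v_{i+1}$ shows that $\lambda(v_i,v_{i+k})$ does not depend on $i$. In particular $\lambda(v_0,v_k)=\lambda(v_k,v_0)$, contradicting (a).
\end{proof}

\section{Upper Bounds for $C_4$ in Complete Bipartite Graphs}\label{bipartite}

In this section $q$ is a power of $2$. For $x_1\neq x_2$ in $\F_q$ and $y_1\neq y_2$ in $\F_q^*$, let $M=M(x_1,x_2;y_1,y_2)$ be the $2\times2$ matrix with entries
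\begin{equation}
c_{ij}=x_iy_j+y_j^2.
\end{equation}

\begin{lemma}\label{matrix}
\begin{enumerate}[(i)]
\item The matrix $M$ determines $(x_1,x_2,y_1,y_2)$.
\item If $M(x_1',x_2';y_1',y_2')$ is the transpose of $M(x_1,x_2;y_1,y_2)$, then $y_1y_2=y_1'y_2'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The column sums $c_{1j}+c_{2j}=(x_1+x_2)y_j$ are nonzero. Their ratio is $\tau=y_2/y_1$, and $\tau\notin\{0,1\}$. Next,
\[
c_{12}+\tau c_{11}=y_2(x_1+y_2)+y_2(x_1+y_1)=\tau(1+\tau)\,y_1^2.
\]
So $M$ determines $y_1^2$, and hence $y_1$, since squaring is injective in characteristic $2$. Finally $y_2=\tau y_1$ and $x_i=c_{i1}/y_1+y_1$.

(ii) The sum of the four entries of $M$ is $\Sigma=(x_1+x_2)(y_1+y_2)\neq0$, while
\[
\det M=y_1y_2\big((x_1+y_1)(x_2+y_2)+(x_1+y_2)(x_2+y_1)\big)=y_1y_2\,\Sigma.
\]
Thus $y_1y_2=\det M/\Sigma$, and this quotient is unchanged by transposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sides}]
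Choose $q$ with $n<q\le 2n$. Label the vertices on each side of $K_{n,n}$ by distinct elements of $\F_q^*$, writing $x$ for labels on the first side and $y$ for labels on the second. Fix a linear order on $\F_q$, and let $\beta(x,y)$ be $0$ if $y$ precedes $x+y$, and $1$ otherwise. Give the edge $(x,y)$ the colour
\[
\big(xy+y^2,\ \beta(x,y)\big).
\]
This uses at most $2q\le4n$ colours.

For fixed $y$, the first component is injective in $x$. For fixed $x$, two distinct labels $y,y'$ give the same first component only if $y'=x+y$, and then $\beta(x,y)\ne\beta(x,y')$. So the colouring is proper.

A side preserving colour isomorphism $x_i\mapsto x_i'$, $y_j\mapsto y_j'$ between two $4$-cycles gives $M(x_1,x_2;y_1,y_2)=M(x_1',x_2';y_1',y_2')$. By Lemma~\ref{matrix}(i), it is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unbalanced}]
Let $r$ be the least power of $2$ with $r^2-r\ge n$, and put $q=r^2$, so that $r=O(\sqrt n)$. The set $\F_q\setminus\F_r$ is the union of $r-1$ additive cosets of $\F_r$. Label the side of size $n$ by distinct elements $x\in\F_q\setminus\F_r$. Label the side of size $m$ by distinct elements $y$ from $\lceil m/r\rceil\le r-1$ of these cosets. Give the edge $(x,y)$ the colour
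\begin{equation}
\big(xy+y^2,\ y+\F_r\big).
\end{equation}
The number of colours is at most $q\lceil m/r\rceil\le r^2+rm=O(n+m\sqrt n)$.

For fixed $y$ the colour determines $x$. If distinct edges $(x,y)$ and $(x,y')$ had the same colour, then $x=y+y'\in\F_r$, which we excluded. So the colouring is proper.

Suppose that the $4$-cycles on $\{x_1,x_2;y_1,y_2\}$ and $\{x_1',x_2';y_1',y_2'\}$ form a repeated pair. By Lemma~\ref{matrix}(i), the isomorphism must exchange the sides. We may number the vertices so that it is $x_i\mapsto y_i'$, $y_j\mapsto x_j'$. Then $(x_i,y_j)$ and $(x_j',y_i')$ have the same colour for all $i,j$. Comparing first components, the two matrices are transposes of each other, so $y_1y_2=y_1'y_2'$ by Lemma~\ref{matrix}(ii). Comparing second components, $y_1,y_2,y_1',y_2'$ lie in one coset $\theta+\F_r$ with $\theta\notin\F_r$. Lemma~\ref{bose} now gives $\{y_1,y_2\}=\{y_1',y_2'\}$, so the cycles are not vertex disjoint, a contradiction.

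Every proper edge colouring of $K_{m,n}$ uses at least $n$ colours, which gives the last assertion.
\end{proof}

\section{Some Further Discussions}\label{final}

Corollary~\ref{examples}(ii) covers every quadrangulation for which the colouring (\ref{quadratic}) works.

\begin{prop}\label{sharp}
Let $H$ be a finite subgraph of $\Z^d$. For every sufficiently large prime $p$, the colouring (\ref{quadratic}) contains a repeated pair of copies of $H$.
\end{prop}

\begin{proof}
We first work over $\mathbb Q$. Let $\mu_1,\dots,\mu_d$ be distinct primes, and define $\nu_i$ from $\mu_i$ by (\ref{nu}). For $k=(k_1,\dots,k_d)\in V(H)$, put
\[
a_k=\prod_i\mu_i^{k_i},\qquad b_k=\varepsilon\prod_i\nu_i^{k_i},\qquad x_k=\frac{a_k+b_k}{2},\qquad x_k'=\frac{a_k-b_k}{2}.
\]
The $a_k$ are positive and distinct, and the $b_k$ are nonzero. So for a small rational $\varepsilon>0$, all the numbers $x_k,x_k'$ are positive and distinct. If $k,l\in V(H)$ and $l=k+\mathbf e_i$, then the identity (\ref{identity}) gives
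\[
x_k^2+x_kx_l+x_l^2=x_k'^2+x_k'x_l'+x_l'^2.
\]
These equations are homogeneous, so we may scale all the numbers to positive integers. They lie in $V$ once $p$ is large.
\end{proof}

The cube $Q_3$ is both a quadrangulation and a subgraph of a grid, so it needs a new colouring. Here (\ref{LLL}) gives $O(n^{7/6})$.

\medskip
\noindent\textbf{Problem 1.} Is $f_2(n,Q_3)=O(n)$?
\medskip

For $C_4$ in the host $K_{n,n}$, Theorem~\ref{sides} shows that any superlinear lower bound must use isomorphisms which exchange the sides. In particular, it cannot come only from the auxiliary graph between pairs inside one side and pairs inside the other. In Theorem~\ref{unbalanced}, excluding the side exchanging isomorphisms costs a factor $\sqrt n$ when $m=n$. We do not know whether any of this loss is necessary.

\medskip
\noindent\textbf{Problem 2.} Is there $\varepsilon>0$ such that $K_{n,n}$ has a proper edge colouring with $O(n^{3/2-\varepsilon})$ colours and no repeated pair of $4$-cycles?

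\end{document}
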